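# A sound and complete total-correctness logic for exact samplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Medeiros, Liu, Li, Aguirre, Birkedal and Tassarotti specify lazy exact samplers with error credits. Their adequacy theorem covers piecewise continuous densities and one fixed client, and its exact form assumes almost-sure termination. We give a total-correctness logic for the same discrete language in which the specification *characterizes* exact sampling. It implies termination and the correct law for every Borel probability measure on a Polish space, against adaptive clients that may read the heap. Conversely, every sampler with ordinary ML references that is correct in this sense provably meets the specification, after an erasable annotation. The new device is a tree-shaped presampling tape with correlated branches. We also strengthen the original theorem under its original hypothesis, and we obtain total correctness of the Gaussian and Laplace samplers.

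## 1. Previous results

RandML is a call-by-value language with recursion, higher-order references, and a command `rand N` that is uniform on $\{0,\dots,N\}$. A *lazy real* for $x$ is a closure $v$ such that each call $v\,p$ returns an integer $a$ with $|a-2^px|\le1$. Calls may flip coins and change the heap.

Continuous-Eris [1] is a partial-correctness logic built on the error credits $↯\varepsilon$ of Eris [2]. Following the discrete work of Marionneau et al. [3], it specifies a sampler $e$ for $\mu$ by the triples

$$\{↯\textstyle\int F\,d\mu\}\ \ e\ \ \{v.\ \exists x.\ ↯F(x)*\mathrm{IsApprox}(v,x)\}.\tag{1}$$

The main theorem of [1] assumes that $\mu$ has a bounded piecewise continuous density, and that (1) is provable for all bounded, integrable, piecewise continuous $F\ge0$. It concerns one client, Checker, which compares the sample with a dyadic rational $q$. Checker answers "less" with probability at most $\mu(-\infty,q)$ and "greater" with probability at most $\mu(q,\infty)$. Equality follows if Checker is *assumed* to terminate almost surely. Termination and Lebesgue integration are left as future work, and no converse is given.

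The closest other results are as follows.

* Total Eris [2] proves total correctness using the finite presampling tapes of Clutch [4].
* Gregersen et al. [5] verify termination of comparisons of lazy uniform reals. Karney [6] proves on paper that the Gaussian algorithm is correct and terminates.
* Hostert et al. [7] prove Eris complete for error bounds on closed programs. This does not cover (1), which must fix one $x$ for all future calls.
* Zhang et al. [8] prove completeness, up to annotations, for linearizability. Elton [9] handles adversarial clients by delaying discrete samples.
* The Iris-Lean paper [10] reports a probabilistic logic built on Mathlib, which I have not compared in detail with this one. I claim no priority for Lebesgue-integral credits as such, or for termination of Karney's algorithm.

## 2. New results

Fix a complete separable metric space $X$ and closed sets $J(p,a)\subseteq X$, for $p,a\in\mathbb Z$, of diameter at most $2^{1-p}$. An answer $a$ to a query $p$ is *correct for $x$* if $a$ is an integer and $x\in J(p,a)$. The setting of [1] is
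$$X=\mathbb R,\qquad J(p,a)=[(a-1)2^{-p},(a+1)2^{-p}].$$
Coding approximations by integers also covers $\mathbb R^d$ and $C[0,1]$.

**Sessions.** An *observation* is a pair (value, heap), and a *log* is a finite or infinite sequence of observations. A *client* is an arbitrary function $\pi$ from nonempty finite logs to $\mathbb Z$.

A *session* starts by running $e$. Whenever the running expression becomes a value, that value and the current heap are appended to the log $\ell$. The session then runs $v\,\pi(\ell)$, where $v$ is the first value in $\ell$. The later values in the log are the *answers*. If a run diverges or gets stuck, the log stays finite.

A client is *black-box* if it depends only on the answers. It is *unbounded* if its queries are unbounded above along every infinite log. A client that stops can be continued with the queries $0,1,2,\dots$, and randomized clients are mixtures of deterministic ones.

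For an unbounded client, a log *names* $x$ if it is infinite and all its answers are correct for $x$. A log names at most one point, which we call $R$. Since $X$ is complete, an infinite log with integer answers names a point exactly when all finite intersections of its sets $J(p,a)$ are nonempty. Thus $R$ is a continuous function on a Borel set of logs.

**Definition.** A closed program is *exact for $\mu$* if, for every unbounded client, its session from the empty state almost surely names a point $R$, and $R$ has law $\mu$.

Section 4 defines total triples $[P]\,e\,[\Phi]$. Put
$$\mathrm{Rep}(v,x):=\exists I.\ I*\square\,\forall p\in\mathbb Z.\ [I]\ v\,p\ [a.\ I*a\in\mathbb Z*x\in J(p,a)].$$
This is IsApprox with a total inner triple. Let $\mathrm{Spec}(e,\mu)$ mean that for every Borel $F:X\to[0,1]$ one can prove
$$[↯\textstyle\int F\,d\mu]\ \ e\ \ [v.\ \exists x.\ ↯F(x)*\mathrm{Rep}(v,x)].$$
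A credit of $1$ is already contradictory, so restricting $F$ to $[0,1]$ loses nothing.

Call a closed program *plain* if it contains no tapes or location literals, and uses locations only through single-cell allocation, load, store and equality. For plain $e$ define
$$e^\sharp:=\mathsf{let}\ \alpha=\mathsf{tape}\ 1\ \mathsf{in}\ \mathsf{let}\ v=e^\alpha\ \mathsf{in}\ \lambda p.\ (\mathsf{rand}\ \alpha\ \langle p\rangle;\ v\,p).$$
Here $e^\alpha$ labels every `rand` in $e$ with $\alpha$, and $\langle\cdot\rangle:\mathbb Z\to\mathbb N$ is a computable bijection. The annotation adds only a tape label and one discarded draw per query.

**Theorem 1 (main theorem).** Let $\mu$ be any Borel probability measure on $X$.

(a) Let $B\subseteq X$ be Borel, and suppose $[↯\varepsilon]\,e\,[v.\ \exists x\in B.\ \mathrm{Rep}(v,x)]$ is provable. From any state and for any unbounded client, the session names a point of $B$ with probability at least $1-\varepsilon$.

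(b) $\mathrm{Spec}(e,\mu)$ implies that $e$ is exact for $\mu$.

(c) A plain program $e$ is exact for $\mu$ **if and only if** $\mathrm{Spec}(e^\sharp,\mu)$.

Checker asks $0,1,2,\dots$ and answers "less" exactly when $R<q$. So (b) gives the CDF identity of [1] with no density and no separate termination hypothesis. As usual for Iris, provability is relative to the mathematical facts of the metalogic.

The next two theorems concern the *unchanged* logic of [1], with $X=\mathbb R$.

**Theorem 2.** Let $\mu$ be a Borel measure on $\mathbb R$ of mass at most $1$. Put any missing mass on an extra point for which no answer is correct. Suppose (1) is provable whenever $F$ is the indicator of a finite union of compact intervals. Then, for every state and black-box client, the sequence of integer answers can be coupled with a variable $R\sim\mu$ so that every answer is correct for $R$.

The sequence is cut at the first call that does not return an integer. Checker can answer "less" only if $R<q$, and "greater" only if $R>q$. Hence the main theorem of [1] is a special case.

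**Theorem 3.** Let $\mathsf U$ be the lazy uniform sampler of [1], and let $F:[0,1]\to[0,1]$ be arbitrary. Continuous-Eris proves
$$\{↯\varepsilon\}\ \mathsf U\,()\ \{u.\ \exists r\in[0,1].\ ↯F(r)*\mathrm{IsReal}(u,r)\}$$
if and only if $\varepsilon$ is at least the *lower Darboux integral* of $F$.

So the Lebesgue rule for $\mathsf U$, asked for in [1], is already derivable there, but it lacks the intended meaning. With no credits, that logic proves both that $r$ is irrational and, in a separate triple, that $r$ is rational. In particular, Theorem 1(a) is false for Continuous-Eris.

**Theorem 4.** The Gaussian and Laplace samplers of [1] satisfy Spec, the latter given Rep for its mean.

Section 10 shows that this Laplace sampler nevertheless leaks its mean through rounding, and gives a verified repair. The proofs in this paper have not been mechanized.

## 3. Tree tapes

A RandML state consists of a heap and a finite map from labels to tapes. An ordinary tape is a bound together with a finite list. The command `rand α N` pops the list if it is nonempty and its bound is $N$. Otherwise it draws a fresh uniform value. Every reducible configuration has finitely many successors, of total probability $1$.

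A *tree* $\tau$ assigns to each nonempty sequence $N_1\cdots N_k$ of natural numbers a value in $\{0,\dots,N_k\}$. We allow a tape to hold a tree. In that case `rand α N` returns $\tau(N)$ and replaces $\tau$ by the subtree $\tau_N:s\mapsto\tau(Ns)$. No program step creates a tree, so execution from ordinary states is unchanged.

A *word* is a sequence $h=(N_1,b_1)\cdots(N_k,b_k)$ with $0\le b_i\le N_i$. Its weight is $\mathrm{wt}(h)=\prod_i(N_i+1)^{-1}$. A tree *follows* $h$ if $\tau(N_1\cdots N_i)=b_i$ for all $i$. A random tree is *fair* if
$$\Pr[\tau\text{ follows }h]=\mathrm{wt}(h)\quad\text{for every word }h.$$
Thus the entries along each branch are independent and uniform, while different branches may be correlated.

A *move* from a configuration $c=(e,\sigma)$ is a random configuration $(c_\omega)_{\omega\in\Omega}$ of one of three kinds:

1. one program step, if $c$ is reducible;
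2. appending one uniform value to an ordinary tape;
3. replacing an empty ordinary tape by a fair random tree $\tau_\omega$.

In the first two cases $\Omega$ is the finite set of possible outcomes. In the third it is a Polish space with a Borel probability measure, and $\omega\mapsto\tau_\omega$ is Borel. One may always take $\Omega=[0,1]$ there.

A function $q$ from configurations to $[0,1]$ is *harmonic* if, for every move from every $c$, the map $\omega\mapsto q(c_\omega)$ is measurable with expectation $q(c)$.

Write $\mathbb P_{\ell,c}$ for the law of the final log when a session with a fixed client is resumed from the finite log $\ell$ and the configuration $c$.

**Lemma 5 (erasure).** For every client, finite log $\ell$ and Borel set $A$ of logs, $c\mapsto\mathbb P_{\ell,c}(A)$ is harmonic.

*Proof.* For program steps this is the Markov property.

For the other moves, the $\pi$–$\lambda$ theorem reduces the claim to events "the log begins with $t$", for finite $t$. Let $q_n(\ell,e,\sigma)$ be the probability that this holds after $n$ session steps, counting the recording of an observation as a step. By monotone convergence it suffices to treat $q_n$.

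Let $\alpha$ be empty in $\sigma$. The number $q_n(\ell,e,\sigma[\alpha\mapsto\tau])$ depends on finitely many entries of $\tau$, so it is measurable. We show by induction on $n$, for all $\ell,e,\sigma$ and all fair $\tau$, that
$$\mathbb E\,q_n(\ell,e,\sigma[\alpha\mapsto\tau])=q_n(\ell,e,\sigma).$$
This is clear for $n=0$ and for stuck configurations. If the next step does not read $\alpha$, it neither depends on nor changes that tape, and we apply the induction hypothesis to each successor.

Otherwise $e=K[\mathsf{rand}\ \alpha\ N]$ for an evaluation context $K$. By fairness $\tau(N)$ is uniform, and $\tau_N$ is fair conditionally on $\tau(N)=b$. By the induction hypothesis, the left side equals
$$\frac1{N+1}\sum_{b=0}^Nq_{n-1}(\ell,K[b],\sigma)=q_n(\ell,e,\sigma).$$

The same induction handles one appended value. It has no effect until a read with the matching bound finds the old list exhausted. At that step both sides return a uniform value and reach the same state. ∎

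## 4. The logic

We work in the Iris base logic [11], without later credits, and use the ghost state of Eris [2]. Write $\mathsf{upd}_{E,E'}$ for the fancy update from mask $E$ to mask $E'$. Besides the usual separation-logic laws, we use these standard facts.

* **(I1)** Monotone predicate transformers have least fixed points, with an induction principle.
* **(I2)** For pure $\varphi_i$, we have $(\forall i.\ \mathsf{upd}_{E,\emptyset}\varphi_i)\vdash\mathsf{upd}_{E,\emptyset}\forall i.\,\varphi_i$. A pure fact proved under $\mathsf{upd}_{\top,\emptyset}$ from freshly allocated ghost state is true.
* **(I3)** An assertion $S(\sigma,\varepsilon)$ holds the authoritative heap, tapes and credit supply. It agrees with the exclusive assertions $l\mapsto v$ and $\alpha\hookrightarrow t$ and is updated together with them. Credits add, and $↯1\vdash\mathrm{False}$. From $S(\sigma,\varepsilon)*↯\delta$ we get $\delta\le\varepsilon$, and we may update to $S(\sigma,\varepsilon-\delta+\delta')*↯\delta'$ if the new supply is below $1$. For $\varepsilon<1$, the assertion $S(\sigma,\varepsilon)*↯\varepsilon$ can be allocated.

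The construction in (I3) works for any set of tape contents, so it admits trees.

The following definition adapts that of Total Eris. Given a predicate $Z$, let $M_Z$ be the least predicate such that $M_Z(c,\varepsilon)$ is $\mathsf{upd}_{\emptyset,\emptyset}$ applied to the disjunction of:

* **(M1)** $\varepsilon\ge1$;
* **(M2)** $c=(v,\sigma)$ for a value $v$, and $Z(v,\sigma,\varepsilon)$;
* **(M3)** $M_Z(c,\varepsilon')$ for all $\varepsilon'>\varepsilon$;
* **(M4)** there are a move $(c_\omega)$ from $c$ and a measurable $G:\Omega\to[0,\infty)$ with $\mathbb EG\le\varepsilon$, such that $M_Z(c_\omega,G(\omega))$ for all $\omega$.

Set
$$Z_\Phi(v,\sigma,\varepsilon):=\mathsf{upd}_{\emptyset,\top}\big(S(\sigma,\varepsilon)*\Phi(v)\big),$$
$$\mathsf{wp}\ e\ \Phi:=\forall\sigma,\varepsilon.\ S(\sigma,\varepsilon)\mathbin{-\!*}\mathsf{upd}_{\top,\emptyset}\,M_{Z_\Phi}((e,\sigma),\varepsilon),$$
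and $[P]\,e\,[\Phi]:=\square(P\mathbin{-\!*}\mathsf{wp}\ e\ \Phi)$.

**Lemma 6 (rules).** The value, frame, consequence and bind rules hold. So do the Total Eris rules for pure steps, the heap, `rand` and ordinary tapes, and the following.

* *Thin air* (as in [12]): $(\forall\delta>0.\ ↯\delta\mathbin{-\!*}\mathsf{wp}\ e\ \Phi)\vdash\mathsf{wp}\ e\ \Phi$.
* *Tree read:* $[\alpha\hookrightarrow\tau]\ \mathsf{rand}\ \alpha\ N\ [b.\ b=\tau(N)*\alpha\hookrightarrow\tau_N]$.
* *Tree presampling:* for fair $(\tau_\omega)$ and measurable $F:\Omega\to[0,1]$,
$$\alpha\hookrightarrow(N,[\,])*↯\mathbb EF*\big(\forall\omega.\ \alpha\hookrightarrow\tau_\omega*↯F(\omega)\mathbin{-\!*}\mathsf{wp}\ e\ \Phi\big)\vdash\mathsf{wp}\ e\ \Phi.$$

*Proof.* The value rule is (M2). Induction on $M_Z$ gives
$$M_Z(c,\varepsilon)*\big(\forall v,\sigma,\varepsilon'.\ Z(v,\sigma,\varepsilon')\mathbin{-\!*}Z'(v,\sigma,\varepsilon')\big)\vdash M_{Z'}(c,\varepsilon),$$
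which yields frame and consequence.

Bind is also an induction on $M$. Every move from $(e,\sigma)$ lifts to a move from $(K[e],\sigma)$. In case (M2), the postcondition $\mathsf{wp}\ K[v]\ \Phi$ consumes $S$ and supplies the required $M$.

For thin air, use (M3). For each $\varepsilon'>\varepsilon$, either (M1) applies or (I3) creates $↯(\varepsilon'-\varepsilon)$.

Each remaining rule is one use of (M4). The owned cells and tapes determine the relevant part of the state. Suppose we own $↯\delta$ with $\delta=\mathbb EF$, where $F=0$ for deterministic steps. Then $\delta\le\varepsilon$, and we choose $G=\varepsilon-\delta+F$. If $G(\omega)\ge1$, use (M1). Otherwise update the ghost state to match $c_\omega$, obtain $↯F(\omega)$ by (I3), restore the mask, and apply the continuation. ∎

## 5. Soundness: Theorem 1(a) and (b)

**Lemma 7.** Let $q$ be harmonic. Suppose that $Z(v,\sigma,\varepsilon)\vdash\mathsf{upd}_{\emptyset,\emptyset}(q(v,\sigma)\ge1-\varepsilon)$ for all $v,\sigma,\varepsilon$. Then
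$$M_Z(c,\varepsilon)\vdash\mathsf{upd}_{\emptyset,\emptyset}(q(c)\ge1-\varepsilon).$$
The same holds under persistent hypotheses.

*Proof.* Use the induction principle (I1). Case (M1) is trivial and (M2) is the hypothesis. In (M3), fact (I2) gives $q(c)\ge1-\varepsilon'$ for all $\varepsilon'>\varepsilon$. In (M4), it gives $q(c_\omega)\ge1-G(\omega)$ for all $\omega$, and we take expectations. ∎

*Proof of (a).* We may assume $\varepsilon<1$. Fix the client $\pi$.

First fix $v,x,I$, and assume the persistent triples in $\mathrm{Rep}(v,x)$. Let $A_n(\ell)$ be the event that $\ell$ is followed by $n$ answers, all correct for $x$. We claim that for all $n,\sigma,\eta$ and all $\ell$ with first value $v$,
$$S(\sigma,\eta)*I\ \vdash\ \mathsf{upd}_{\top,\emptyset}\big(\mathbb P_{\ell,(v\,\pi(\ell),\sigma)}(A_n(\ell))\ge1-\eta\big).\tag{2}$$

The case $n=0$ is trivial. For $n+1$, apply the triple for $v\,\pi(\ell)$. Then apply Lemma 7 with $q(c)=\mathbb P_{\ell,c}(A_{n+1}(\ell))$, which is harmonic by Lemma 5.

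To check the hypothesis of Lemma 7, consider a leaf $(a,\sigma',\eta')$. There we recover $S(\sigma',\eta')*I$ and learn that $a$ is correct for $x$. Let $\ell'$ be $\ell$ extended by this observation. Then
$$q(a,\sigma')=\mathbb P_{\ell',(v\,\pi(\ell'),\sigma')}(A_n(\ell')),$$
and the induction hypothesis applies. This proves (2).

Now apply Lemma 7 to the triple in (a), with
$$q(c)=\mathbb P_{\emptyset,c}(\text{the log names a point of }B).$$
At a leaf $(v,\sigma,\eta)$ we obtain $S(\sigma,\eta)$, a point $x\in B$, and $\mathrm{Rep}(v,x)$. Let $\ell$ be the log whose only entry is $v$ with the heap of $\sigma$. By (I2), the inequality in (2) holds for all $n$ together. By continuity from above, the log names $x$ with probability at least $1-\eta$. Hence $q(v,\sigma)\ge1-\eta$.

Allocating the initial ghost state and using (I2) gives $q(e,\sigma_0)\ge1-\varepsilon$ for every initial state $\sigma_0$. ∎

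*Proof of (b).* Take $F=1_{X\setminus B}$. Then $↯F(x)$ implies $x\in B$, so (a) gives
$$\Pr[R\text{ is defined and }R\in B]\ge\mu(B).$$
The same holds for $X\setminus B$. The two lower bounds sum to $1$, so both are equalities. ∎

## 6. Completeness: Theorem 1(c)

An example explains the definitions. Consider a sampler that commits, at its first query $p$, to the number $(c+p)\bmod2$, where $c$ is a fair coin.

* If $c$ is stored before the first query, every black-box client sees a fair bit, but a client that reads the heap can force $0$. By (b), Spec fails. So correctness against black-box clients alone cannot imply Spec.
* If $c$ is flipped during the first query, the sampler is exact. To fix its value in advance, we presample opposite coins on the even and odd branches of a fair tree.

The proof below builds such correlations in general. It uses the classical idea of realizing a martingale of posterior laws by signals about a hidden variable, as in the Aumann–Maschler splitting lemma [13].

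**The "if" direction.** By (b), $e^\sharp$ is exact. In an ordinary run its tape stays empty, so labelled draws are fresh draws and the discarded draws have no effect. Its logs are therefore an injective recoding of those of $e$, with the same integer answers. Transport any unbounded client of $e$ along this recoding, letting it ask the length of the log outside the image. It follows that $e$ is exact.

**The "only if" direction.** Let $e$ be plain and exact for $\mu$.

### Step 1: posterior laws

Record an initial segment of a session of $e$, from the empty state, as a word. A draw `rand N` with result $b$ is recorded as $(N,b)$. A query $p$ is recorded as $(\langle p\rangle,b)$, with an arbitrary dummy $b\le\langle p\rangle$. Call these words *plays*. All other steps are deterministic, so a play determines its run, including which pairs are queries.

For a play $h$, let $\pi_h$ be the client that asks the queries in $h$ and then $0,1,2,\dots$. Under $\pi_h$, the draws in $h$ occur with positive probability. Let $\mu_h$ be the law of $R$ conditional on them. Exactness gives three facts.

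* $\mu_\emptyset=\mu$.
* After $h$, the run reaches another draw or another query in finitely many steps.
* Every answer $a$ given up to that point, to a query $p$, is an integer, and
$$\mu_h(J(p,a))=1.\tag{3}$$

We claim that whenever $h(N,0)$ is a play,
$$\mu_h=\frac1{N+1}\sum_{b=0}^N\mu_{h(N,b)}.\tag{4}$$
If the new pair is a draw, this is the law of total probability.

Suppose it is a query $p$. Let $\ell$ be the log at that moment, with first value $v$ and last heap $H$. The point $R$ is determined by any tail of the answers. So $\mu_h$ is the law obtained by asking $v$ the queries $0,1,2,\dots$ from heap $H$. For every $b$, the measure $\mu_{h(N,b)}$ is the law $\nu$ obtained by asking $p,0,1,2,\dots$ instead.

Let $\pi'$ agree with $\pi_h$, except that after seeing exactly $\ell$ it asks $p,0,1,2,\dots$. Both clients are unbounded, and both see $\ell$ with the same probability $w>0$. Off that event their sessions agree. Both produce the law $\mu$, so $w(\mu_h-\nu)=0$. This proves (4).

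Extend the definition to all words by putting $\mu_{h(N,b)}=\mu_h$ when $h(N,b)$ is not a play. That condition does not depend on $b$, so (4) now holds for all $h$ and $N$.

### Step 2: a fair tree

By (4), $\mu_{h(N,b)}\le(N+1)\mu_h$. Choose Borel versions of
$$k_{h,N}(b\mid x)=\frac1{N+1}\,\frac{d\mu_{h(N,b)}}{d\mu_h}(x).$$
By (4) again, we can change them on a $\mu_h$-null set so that they form a probability vector in $b$ for every $x$.

Draw $\xi\sim\mu$. Given $\xi$, draw independent variables $B_{h,N}\sim k_{h,N}(\cdot\mid\xi)$ for the countably many pairs $(h,N)$. Define $\tau(N_1\cdots N_k)=b_k$, where recursively
$$b_i=B_{(N_1,b_1)\cdots(N_{i-1},b_{i-1}),\,N_i}.$$
For every word $h$ and Borel $A\subseteq X$,
$$\Pr[\xi\in A,\ \tau\text{ follows }h]=\mathrm{wt}(h)\,\mu_h(A).\tag{5}$$
This is clear for the empty word. The induction step is
$$\mathrm{wt}(h)\int_Ak_{h,N}(b\mid x)\,\mu_h(dx)=\mathrm{wt}(h(N,b))\,\mu_{h(N,b)}(A).$$
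Taking $A=X$ shows that $\tau$ is fair.

### Step 3: one point serves all query sequences

With $\tau$ on its tape, the annotated program is deterministic. Call $(\xi,\tau)$ *good* if, for every finite list of queries, the initialization and all the calls terminate, with answers correct for $\xi$. This is a Borel condition, and we show that it holds almost surely.

Fix a list of queries, and consider the plays that complete exactly those calls. Two distinct such plays first differ in the reply to the same request, so $\tau$ follows at most one of them. By fairness, the probability that it follows one is the sum of their weights. Summing out the dummy replies leaves the probability that an ordinary session completes those calls. That probability is $1$ by exactness.

By (3) and (5), for each such play $h$, the event that $\tau$ follows $h$ and some answer is incorrect for $\xi$ has probability $0$. There are countably many plays and query lists, so $(\xi,\tau)$ is almost surely good.

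### Step 4: the derivation

Given $F$, allocate $\alpha$ and presample the tree $\tau$. Use the credit function that equals $F(\xi)$ on good outcomes and $1$ elsewhere. Its expectation is $\int F\,d\mu$. Bad outcomes are discharged by $↯1\vdash\mathrm{False}$. We are left with a fixed good pair $(x,\tau)$ and the resources $\alpha\hookrightarrow\tau*↯F(x)$.

It remains to replay deterministic runs in the logic. Let $\mathrm{own}(H)$ be the separating conjunction of the cells of $H$. Suppose a run of the annotated code leads from $(e_1,H_1,\tau_1)$ to a value $w$, with heap $H_2$ and tree $\tau_2$. For every injective renaming $\theta$ of the locations of $H_1$, we can prove
$$[\mathrm{own}(\theta H_1)*\alpha\hookrightarrow\tau_1]\ \ \theta e_1\ \ [u.\ \exists\theta'\supseteq\theta.\ u=\theta'w*\mathrm{own}(\theta'H_2)*\alpha\hookrightarrow\tau_2],\tag{6}$$
where $\theta'$ is injective. This is an induction on the length of the run, using Lemma 6. Steps of a plain program commute with injective renamings. At an allocation, exclusivity of $\mapsto$ keeps the extended renaming injective.

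Apply (6) to the initialization, obtaining a renaming $\theta_0$. Let $H_{\vec p}$ and $\tau^{\vec p}$ be the heap and remaining tree after the queries $\vec p$. Put
$$I:=\exists\vec p,\ \exists\text{ injective }\theta\supseteq\theta_0.\ \ \mathrm{own}(\theta H_{\vec p})*\alpha\hookrightarrow\tau^{\vec p}.$$
We own $I$, with $\vec p$ empty. By goodness and (6), every call of the returned closure preserves $I$ and gives an answer correct for $x$. This establishes $\mathrm{Rep}(v,x)$, and we still own $↯F(x)$. ∎

## 7. All black-box clients in the original logic: Theorem 2

We use two published results.

* **Basic adequacy** [1]. If $\{↯\varepsilon\}\,e\,\{v.\,\varphi(v)\}$ is provable and $\varphi$ is pure, then $e$ returns a value violating $\varphi$ with probability at most $\varepsilon$.
* **Strassen's theorem** [14, Theorem 11]. Let $P,\mu$ be Borel probability measures on Polish spaces $Y,Y'$, and let $\Gamma\subseteq Y\times Y'$ be nonempty and closed. Write $\Gamma[U]=\{x:\exists y\in U.\ (y,x)\in\Gamma\}$. If $P(U)\le\mu(\Gamma[U])$ for all open $U$, then some coupling of $P$ and $\mu$ is concentrated on $\Gamma$.

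Let $Y$ be the space of finite and infinite integer sequences. Padding with $\bot$ makes it a closed subspace of $(\mathbb Z\cup\{\bot\})^{\mathbb N}$. Let $P$ be the law of the answers, and let $Y'$ be $\mathbb R$ with the extra isolated point.

For finite $t$, let $[t]$ be the set of its extensions, including $t$. The client determines the queries from $t$. Let $J_t$ be the set of points for which all answers in $t$ are correct. For nonempty $t$ it is a compact interval or empty.

For every finite set $T$ of finite sequences, we claim
$$P\Big(\bigcup_{t\in T}[t]\Big)\le\mu\Big(\bigcup_{t\in T}J_t\Big).\tag{7}$$
This is trivial if $T$ contains the empty sequence. Otherwise, write a program that runs $e$ and then asks the client's queries. It returns true as soon as the answers form an element of $T$, and false as soon as they are not a prefix of any element. This needs only a finite table of the client's choices. The program returns true with the probability on the left of (7).

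Use (1) with $F$ the indicator of $\bigcup_{t\in T}J_t$. If the resulting $x$ lies in this union, we own $↯1$. If not, IsApprox shows that the answers cannot form an element of $T$, so the program cannot return true. Basic adequacy gives (7). By continuity from below, (7) extends to countable $T$.

Let $\Gamma$ be the closed set of pairs $(y,x)$ such that all answers in $y$ are correct for $x$. An open $U\subseteq Y$ is a countable union of sets of the form $[t]$ or $\{t\}$, with $t$ finite. Both have $\Gamma$-image $J_t$. So (7) gives $P(U)\le\mu(\Gamma[U])$, and Strassen's theorem applies. ∎

## 8. The exact strength of time receipts: Theorem 3

Write $\underline{\int}F$ for the supremum of the integrals of step functions below $F$. Recall from [1] that a proof may assume $\mathrm{StepsLeft}(k)$ for some unknown $k\ge0$. The assertion $\mathrm{InfiniteTape}\ \alpha\ f$ then only requires a finite tape of length greater than $k$ that agrees with $f$ on its first $k$ bits. The predicate IsReal is built from this assertion.

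*Sufficiency.* Let $\varepsilon\ge\underline{\int}F$. Obtain $\mathrm{StepsLeft}(k)$ and a thin-air credit $\delta>0$, and put $n=k+1$. For $w\in\{0,1\}^n$, let $g(w)$ be the infimum of $F$ on the open dyadic interval with binary prefix $w$. Then $2^{-n}\sum_wg(w)\le\varepsilon$. So $n$ finite presampling steps give a tape $w$ and the credit $↯g(w)$.

Now choose $r$ in that interval with $F(r)\le g(w)+\delta$. Every binary expansion of $r$ starts with $w$. We therefore own $↯F(r)$ and an InfiniteTape for $r$. As in [1], this gives $\mathrm{IsReal}(u,r)$.

*Necessity.* Fix $n,L\ge1$. For $0\le a<2^n$, let $m_a$ be the infimum of $F$ on $J(n,a)\cap[0,1]$. Consider the program that draws $u$, reads its first $n$ bits as an integer $a$, and returns whether $\mathsf{rand}\,(L-1)<\lfloor Lm_a\rfloor$.

The specification of RofU in [1] gives $r\in J(n,a)$. Hence $F(r)\ge m_a$, and this credit pays to exclude the result true. Operationally $a$ is uniform, so basic adequacy gives
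$$2^{-n}\sum_a\lfloor Lm_a\rfloor/L\le\varepsilon.$$
Letting $L\to\infty$ gives $2^{-n}\sum_am_a\le\varepsilon$.

Let $0\le s\le F$ be a step function. All but boundedly many of the intervals $J(n,a)$ lie within one constant piece of $s$. Letting $n\to\infty$ gives $\int s\le\varepsilon$. ∎

## 9. Gaussian and Laplace samplers: Theorem 4

The proofs in [1] use Löb induction, which does not establish termination. We replace it by a small derived calculus. For a subprobability measure $\nu$, write $e\models\nu\triangleright\Phi$ for the assertion that, for every measurable $F$ with values in $[0,1]$,
$$↯\big(1-\textstyle\int(1-F)\,d\nu\big)\mathbin{-\!*}\mathsf{wp}\ e\ \big(v.\ \exists y.\ ↯F(y)*\Phi(v,y)\big).$$
When $\nu$ has mass $1$, the credit is $\int F\,d\nu$.

**Lemma 8.**

1. $e\models0\triangleright\Phi$ always holds. Also, $\mathsf{wp}\ e\ \Phi(\cdot,y)$ entails $e\models\delta_y\triangleright\Phi$.
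2. Let $\kappa$ be a subprobability kernel. If $e\models\nu\triangleright\Phi$ and each $\Phi(v,y)$ entails $K[v]\models\kappa(y)\triangleright\Psi$, then $K[e]\models\int\kappa(y)\,\nu(dy)\triangleright\Psi$.
3. If $\nu(D)=0$, then $y\notin D$ may be added to $\Phi$.
4. If $\nu_n\uparrow\nu$ setwise and $e\models\nu_n\triangleright\Phi$ for all $n$, then $e\models\nu\triangleright\Phi$.

*Proof.* In 1, the credits are $1$ and $F(y)$ respectively. For 2, use bind with the intermediate credit $1-\int(1-F)\,d\kappa(y)$. For 3, replace $F$ by $\max(F,1_D)$. In 4, the credits required for $\nu_n$ decrease to the credit for $\nu$, so any thin-air credit covers the difference for large $n$. ∎

This gives a **loop rule**. Suppose one iteration from abstract state $y$ is verified to exit with subprobability law $Q(y)$ and to continue with subprobability law $T(y)$. Parts 1 and 2, with induction on $n$, give the loop the law $\sum_{i<n}T^iQ(y)$. Part 4 gives it $\sum_{i\ge0}T^iQ(y)$. In particular, if one round of a rejection loop accepts with law $\nu$ of mass $a>0$ and otherwise restarts, the loop has law $\nu/a$.

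**Uniform deviates.** The program $\mathsf U\,()$ allocates an empty list of bits and a tape. Reading past the end of the list appends the result of `rand α 1`. In our logic, let $\mathrm{IsReal}(u,r)$ own the list $w$ and a tree $\tau$ such that, in binary,
$$r=0.w\,\tau(1)\,\tau(1,1)\,\tau(1,1,1)\cdots.$$
Presampling the tree with independent uniform entries gives
$$\mathsf U\,()\models\mathrm{Leb}_{[0,1]}\triangleright\mathrm{IsReal}.$$

Reading a digit leaves the digit sequence unchanged. Comparison of two unequal deviates terminates with the correct result, by induction on the first position where their digits differ. Every comparison below is between a fresh deviate and an older deviate or $1/2$. So Lemma 8(3) excludes ties.

Lemma 8 now reduces the verification to computing the laws of the loops. These are the calculations of von Neumann and Karney [6].

**Descending runs.** Let $t$ be a trial that succeeds with probability $c$. The loop $\mathrm{Run}(x,t)$ starts with $y=x$ and repeatedly draws a deviate $z$. If $z<y$ and $t$ succeeds, it sets $y=z$ and continues. Otherwise it returns the number of times it has continued.

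It continues at least $m$ times with probability $(cx)^m/m!$. So its law has mass $1$, and its result is even with probability $\sum_m(-cx)^m/m!=e^{-cx}$. Write $\mathrm{Run}(x)$ when the trial always succeeds.

**The Gaussian sampler.**

1. The trial $\mathsf H$ draws $x$, and succeeds if $x>1/2$ or $\mathrm{Run}(x)$ is odd. Its success probability is $\frac12+\int_0^{1/2}(1-e^{-x})\,dx=e^{-1/2}$.
2. The routine $\mathsf Z$ counts the successes $k$ of $\mathsf H$ before the first failure. It accepts if $k(k-1)$ further trials all succeed, and otherwise restarts. One round accepts $k$ with probability $(1-e^{-1/2})e^{-k^2/2}$. So its law is proportional to $e^{-k^2/2}$.
3. The trial $t_{k,x}$ draws $j$ uniformly from $\{0,\dots,2k+1\}$ and a deviate $r$. It fails if $j=1$, or if $j=0$ and $x<r$. It succeeds with probability $(2k+x)/(2k+2)$.
4. The main loop draws $k$ from $\mathsf Z$ and a deviate $x$. It accepts if $k+1$ runs of $\mathrm{Run}(x,t_{k,x})$ are all even, which has probability $e^{-x(2k+x)/2}$. The accepted density on $\mathbb N\times[0,1]$ is proportional to $e^{-(k+x)^2/2}$.

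With a fair sign, $\pm(k+x)$ therefore has the standard normal law.

**The Laplace sampler.** Starting from $k=0$, draw $x$. Return $(k,x)$ if $\mathrm{Run}(x)$ is even, and otherwise increment $k$ and repeat. A round rejects with probability $\int_0^1(1-e^{-x})\,dx=e^{-1}$. So the result has density $e^{-(k+x)}$, of mass $1$. With a fair sign, $m\pm2^{-s}(k+x)$ has density $2^{s-1}e^{-2^s|y-m|}$ at $y$.

**Conversion to lazy reals.** The first $p$ bits of a deviate are a correct answer at precision $p>0$, and $0$ is correct for $p\le0$. Integer constants, negation and scaling by $2^{-s}$ are immediate.

Addition sums the two answers at precision $p+2$ and rounds a quarter of that sum to a nearest integer. Its error is at most $2/4+1/2=1$. The only recursion here reads finitely many bits, so all these triples are total. This gives Rep for the results and proves Theorem 4. ∎

## 10. A rounding leak and its repair

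Exactness fixes the law of $R$, but the choice among correct answers can reveal more. Similar effects are known for floating point [15, 16]. The paper [1] proves accuracy of its Laplace sampler and does not claim privacy. In fact, the closure it returns is not $\varepsilon$-differentially private for any $\varepsilon$.

Take scale $1$ and mean $m\in\{0,1/8\}$, represented by $p\mapsto\lfloor2^pm\rfloor$. Let $W$ be the signed noise and $v$ the output closure. At precision $2$, both means answer $0$, and the noise almost surely answers $\operatorname{sign}(W)\lfloor4|W|+1/2\rfloor$. The addition routine of [1] rounds positive halves upwards. So for either mean, almost surely, $v\,0\ge1$ exactly when $W\ge3/8$.

Consider the event "$v\,0\ge1$ and $v\,6\le30$". For $m=0$ it occurs when $3/8<W<29/64$, so it has positive probability. For $m=1/8$, the first condition forces $m+W\ge1/2$ and hence $v\,6\ge31$. The event then has probability zero.

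The repair uses interval refinement [16]. On query $p$, let $\mathrm{Seal}(v)$ compute $a=v\,n$ for $n=p,p+1,\dots$ until
$$\lfloor(a-1)2^{p-n}\rfloor=\lfloor(a+1)2^{p-n}\rfloor,$$
and return this common value.

**Corollary 9.** Suppose $\mathrm{Spec}(e,\mu)$ holds and $\mu$ gives the dyadic rationals measure zero. For every black-box client, the answers of $\mathrm{Seal}(e)$ have the same joint law as those of the ideal oracle that draws $R\sim\mu$ and answers $\lfloor2^pR\rfloor$.

*Proof.* By Lemma 8(3), we may assume the represented point $x$ is not dyadic. If the loop stops, it returns $\lfloor2^px\rfloor$. It stops once $2^{1+p-n}$ is less than the distance from $2^px$ to $\mathbb Z$, so ordinary induction gives a total triple.

Thus $\mathrm{Seal}(e)$ satisfies Spec for the sets $J'(p,a)=[a2^{-p},(a+1)2^{-p}]$. By Theorem 1(b), the answers to an unbounded client name some $R\sim\mu$. This $R$ is almost surely not dyadic, so every answer equals $\lfloor2^pR\rfloor$. Every finite initial part of any client extends to an unbounded client, which gives the general case. ∎

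The answers of the sealed Laplace sampler are therefore a post-processing of an ideal Laplace sample. For means $m$ and $m'$, the probabilities of any event about the answers differ by a factor of at most $e^{2^s|m-m'|}$, however many adaptive queries are made. This statement concerns returned values, not running time.

## References

1. M. de Medeiros, P. Liu, K. H. Li, A. Aguirre, L. Birkedal, J. Tassarotti. Verifying exact samplers for continuous distributions with a discrete program logic. LICS 2026. arXiv:2605.13526.
2. A. Aguirre et al. Error credits: resourceful reasoning about error bounds for higher-order probabilistic programs. ICFP 2024.
3. V. Marionneau et al. Modular specifications and implementations of random samplers in higher-order separation logic. CPP 2026.
4. S. O. Gregersen, A. Aguirre, P. G. Haselwarter, J. Tassarotti, L. Birkedal. Asynchronous probabilistic couplings in higher-order separation logic. POPL 2024.
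5. S. O. Gregersen, A. Aguirre, P. G. Haselwarter, J. Tassarotti, L. Birkedal. Almost-sure termination by guarded refinement. ICFP 2024. arXiv:2404.08494.
6. C. F. F. Karney. Sampling exactly from the normal distribution. ACM Trans. Math. Softw. 42(1), 2016.
7. J. Hostert, Z. Zhang, P. Liu, S. O. Gregersen, R. Jung, J. Tassarotti. Completeness of Iris-based program logics. ICFP 2026.
8. Z. Zhang, S. O. Gregersen, J. Tassarotti. Completeness of logical atomicity for linearizability in concurrent separation logic. arXiv:2607.11435.
9. K. H. Li, A. Aguirre, P. G. Haselwarter, J. Tassarotti, L. Birkedal. Elton: urn resources for reasoning about adversarial probabilistic programs. arXiv:2607.13459.
10. M. de Medeiros et al. Iris in Lean. arXiv:2609.24252.
11. R. Jung et al. Iris from the ground up. J. Funct. Program. 28, e20, 2018. See also the Iris reference and library, iris-project.org.
12. K. H. Li et al. Modular reasoning about error bounds for concurrent probabilistic programs. ICFP 2025.
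13. R. J. Aumann, M. Maschler. *Repeated Games with Incomplete Information*. MIT Press, 1995.
14. V. Strassen. The existence of probability measures with given marginals. Ann. Math. Statist. 36, 423–439, 1965.
15. I. Mironov. On significance of the least significant bits for differential privacy. CCS 2012.
16. S. Haney et al. Precision-based attacks and interval refining: how to break, then fix, differential privacy on finite computers. arXiv:2207.13793.
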